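# Strong invariance principles for random walks conditioned to stay positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Chaumont proved that a random walk attracted to a stable law, conditioned to stay positive and rescaled, converges in law to the conditioned stable process. We determine how close the two conditioned paths can be made on one probability space. For centered steps with an exponential moment we prove the full Komlós–Major–Tusnády inequality, uniformly in the starting point and with no regularity assumption. It gives the exact order $\log N/\sqrt N$ for the rate in the invariance principle. The almost sure rates $o(\sqrt{n\log\log n})$ and $o(n^{1/p})$ hold under the same moment conditions as for the free walk. For a general stable limit, the free and the conditioned walk have the same polynomial rates up to a logarithmic factor, which cannot always be removed.

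## 1. Introduction and main results

The invariance principle of Caravenna and Chaumont [6] says that conditioning to stay positive is compatible with the scaling limit of a random walk. It gives no rate. For unconditioned walks with a Gaussian limit, the optimal rates are given by the couplings of Strassen [19], Komlós, Major and Tusnády [16] and Major [17]. Conditioning is a singular change of measure, so these couplings do not carry over. We show that their rates nevertheless do.

### 1.1. The conditioned processes

Let $S$ be a random walk with step $\xi$. Let $X$ be a strictly stable Lévy process with index $\alpha\in(0,2]$ and $\rho:=P(X_1\ge0)\in(0,1)$. Both start from $0$, and we assume throughout that
$$S_n/n^{1/\alpha}\Longrightarrow X_1.\tag{1.1}$$
Let $\chi_1,\chi_2,\dots>0$ be independent copies of the first strict descending ladder height of $S$, and set
$$V(y):=\sum_{k\ge0}P(\chi_1+\dots+\chi_k\le y),\qquad U(x):=x^\gamma,\qquad\gamma:=\alpha(1-\rho)\le1 .$$
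The conditioned walk $S^+$ started at $y\ge0$ and the conditioned process $X^+$ started at $x>0$ are obtained, up to time $n$, by weighting $y+S$ and $x+X$ with the martingales
$$\frac{V(y+S_n)}{V(y)}\mathbf 1_{\{y+S_k\ge0,\ k\le n\}},\qquad \frac{U(x+X_n)}{U(x)}\mathbf 1_{\{x+X_t>0,\ t\le n\}},\tag{1.2}$$
see [3, 7]. The law of $X^+$ for $x=0$ is the weak limit as $x\downarrow0$. By Theorem 1.1 of [6], $S^+_{\lfloor N\cdot\rfloor}/N^{1/\alpha}$ converges in law to $X^+$ whenever the rescaled starting points converge.

When $E\xi=0$ and $E\xi^2=1$, $X$ is a Brownian motion, denoted by $B$. Then $X^+$ is the three-dimensional Bessel process, denoted by $R$. We write $\|\omega\|_n$ for the maximum of $|\omega_k|$ over the integers $0\le k\le n$.

### 1.2. A Komlós–Major–Tusnády inequality

Our main result is the following.

**Theorem 1.1.** *Assume that $E\xi=0$, $E\xi^2=1$ and $Ee^{\lambda|\xi|}<\infty$ for some $\lambda>0$. There is $\theta>0$, depending only on the law of $\xi$, such that for every $y\ge0$ the processes $S^+$ and $R$ started at $y$ can be coupled with*
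$$E\exp\big(\theta\|S^+-R\|_n\big)\le n\qquad\text{for all }n\ge2.$$

Thus a single coupling satisfies $P(\|S^+-R\|_n>\theta^{-1}\log n+u)\le e^{-\theta u}$ for all $n\ge2$ and $u\ge0$.

Let $\pi_N(y)$ be the Prokhorov distance on $C[0,1]$ between the polygonal interpolation of $S^+_{Nt}/\sqrt N$, with $S_0^+=y$, and the Bessel process started at $y/\sqrt N$.

**Corollary 1.2.** *Under the same assumptions, $\sup_{y\ge0}\pi_N(y)\le C\log N/\sqrt N$ for $N\ge2$. If $\xi$ is not Gaussian, then $\pi_N(y)\ge c\log N/\sqrt N$ for each fixed $y$ and all large $N$.*

### 1.3. Almost sure rates

In the next two theorems the starting points $x,y\ge0$ are arbitrary.

**Theorem 1.3.** *Assume that $E\xi=0$ and $E\xi^2=1$.*

(i) *There is a coupling with $S^+_n-R_n=o(\sqrt{n\log\log n})$ a.s.*

(ii) *Let $H\ge0$ be continuous and increasing. Suppose that, for some $\delta>0$ and all large $u$, $H(u)/u^{2+\delta}$ is nondecreasing and $u^{-1}\log H(u)$ is nonincreasing. A coupling with*
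$$S^+_n-R_n=O(H^{-1}(n))\quad\text{a.s.}$$
*exists if and only if $EH(\varepsilon|\xi|)<\infty$ for some $\varepsilon>0$.*

In particular, the exponential moment in Theorem 1.1 is necessary. Also, for $p>2$, the rate $o(n^{1/p})$ can be attained if and only if $E|\xi|^p<\infty$. For the "if" part, take $H(u)=u^pg(u)$, where $g\ge1$ is concave and increases to infinity so slowly that $EH(|\xi|)<\infty$.

**Theorem 1.4.** *Assume (1.1) and let $0<\beta<1/\alpha$. If one of the pairs $(S,X)$, $(S^+,X^+)$ can be coupled with error $O(n^\beta)$ a.s. at time $n$, then the other can be coupled with error $O(n^\beta(\log n)^{5\beta/\rho})$ a.s.*

Appendix A shows that the logarithmic factor cannot be dropped in general. We do not determine its best power.

### 1.4. A look at the literature

Weak convergence of $S^+$ is due to Bryn-Jones and Doney [5] in the Gaussian case and to [6] in the stable case. Chaumont and Doney [8] extended it to triangular arrays. These results allow more general normings than (1.1), but they contain no rate. Denisov, Tarasov and Wachtel [11, 12] obtained Berry–Esseen bounds for the position of a conditioned walk at a single time.

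At the level of paths, Hambly, Kersting and Kyprianou [15] constructed a Skorohod-type embedding in the Bessel process. They deduced the law of the iterated logarithm under a moment of order $3+\delta$. By Theorem 1.3(i), finite variance suffices. Csáki, Földes and Révész [10] obtained the error $O(n^{1/4+\varepsilon})$ for certain nearest-neighbour chains. For the simple walk started at $0$, Theorem 1.1 follows from [16] and Pitman's theorem. We know of no earlier coupling at the optimal rate for general steps.

Several ingredients of our proofs come from earlier work. Denisov and Wachtel [13] use a coupling of the free walk far from the boundary. Collin and Popov [9] transfer such a coupling to the planar simple walk conditioned to avoid the origin, and their construction is the closest relative of Section 5.1. The halving scheme of Section 3 is modelled on [16]. Its one-step lemma is related to the bridge couplings that Dimitrov and Wu [14] prove under regularity assumptions. The lower bound in Corollary 1.2 adapts Bártfai's argument [1].

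The difficulty in Theorem 1.1 is that errors made at different scales accumulate. We use Gaussian isoperimetry to turn a small change of density into a small displacement of the path. On suitable blocks this leaves an error of order one at the endpoint, which the contraction of the Bessel flow then absorbs.

### 1.5. Outline of the paper

- Section 2 collects classical tools and proves a transport lemma.
- Section 3 couples the free walk with control of its endpoint.
- Section 4 proves Theorem 1.1 and the upper bound in Corollary 1.2.
- Section 5 proves Theorems 1.3 and 1.4.
- Appendix A contains the lower bounds.

## 2. Some preliminary facts

We glue couplings along common marginals without comment. Couplings that depend on a parameter are chosen by the measurable selection theorem.

### 2.1. Classical tools

From [6], Section 1.1 and Appendix A, we recall that $V$ is nondecreasing and subadditive with $V(0)=1$, that $S_n^+\to\infty$ a.s., and that
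$$P\big(\inf\nolimits_kS^+_k\ge w\big)=V(y-w)/V(y),\qquad0\le w\le y=S^+_0.\tag{2.1}$$

Sakhanenko's inequality (see [22], Theorem 1) concerns a walk $Z$ whose centered step $\eta$ satisfies $\lambda E[|\eta|^3e^{\lambda|\eta|}]\le E\eta^2=:v^2$ for some $\lambda>0$. For each $m$ it provides a coupling with a standard Brownian motion $W$ such that
$$E\exp(c_0\lambda\|Z-vW\|_m)\le1+\lambda v\sqrt m,\tag{2.2}$$
where $c_0>0$ is an absolute constant.

Under the assumptions of Theorem 1.1, Bernstein's maximal inequality gives
$$P(\|S\|_m>u)\le2\exp(-c\min(u,u^2/m)).\tag{2.3}$$
The quantile inequality of [16], see [18], couples $S_m$ with $G\sim N(0,m)$ so that $|S_m-G|\le C(1+S_m^2/m)$ whenever $|S_m|\le cm$. Together with (2.3), this yields, uniformly in $m$,
$$P(|S_m-G|>u)\le Ce^{-cu},\qquad u\ge0.\tag{2.4}$$

The process $R$ has the law of the norm of a Brownian motion in $\mathbb R^3$. It is also the unique nonnegative strong solution of $dR=dB+dt/R$. Two solutions driven by the same noise satisfy
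$$R_t-R'_t=(R_0-R'_0)\exp\Big(-\int_0^t\frac{ds}{R_sR'_s}\Big).\tag{2.5}$$

**Lemma 2.1.** *Fix the starting points. There is $\delta>0$ such that, for all large $N$, any event determined by the increments over $[N,2N]$ that has probability at most $\delta$ for $S$ has probability at most $1/5$ for $S^+$. The same holds for $X$ and $X^+$.*

**Proof.** The ratio $V(S^+_{2N})/V(S^+_N)$ is at most $1+S^+_{2N}/S^+_N$, so it is tight by [6]. By (1.2), the part of the event on which this ratio is at most $K$ has probability at most $K\delta$. Choose $K$ large and then $\delta$ small. The proof for $X^+$ is the same. □

### 2.2. A transport lemma

Equip $\mathbb R^d$ with the supremum norm, and let $A^s$ be the closed $s$-neighbourhood of $A$. Call a law $\mu$ *$\sigma$-Gaussian* if it is the image of a standard Gaussian measure on a Euclidean space under a $\sigma$-Lipschitz map. With $\Phi$ the normal distribution function, the Gaussian isoperimetric inequality [4] gives
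$$\mu(A^{\sigma t})\ge\Phi\big(\Phi^{-1}(\mu(A))+t\big).\tag{2.6}$$
At integer times up to $m$, the Bessel process and the Brownian bridge of length $m$ both have $\sqrt m$-Gaussian laws.

Say that two laws $\mu,\nu$ are *$(s,a,\delta)$-close* if, for every closed set $A$,
$$\nu(A)\le e^a\mu(A^s)+\delta\qquad\text{and}\qquad\mu(A)\le e^a\nu(A^s)+\delta .$$

**Lemma 2.2.** *Let $\mu$ be $\sigma$-Gaussian with $\sigma\ge2$, and let $q_0\ge0$. Suppose that $\mu,\nu$ are $(s_q,a_q,q/\sigma)$-close for each $q\in(q_0,1/2]$, with $s_q,a_q\ge0$ measurable in $q$. Set*
$$u(q):=s_q+12+6\sigma\min(a_q,\sqrt{a_q})$$
*for these $q$, and $u(q):=\infty$ for $q\le q_0$. For every nondecreasing left-continuous $\phi\ge0$ there is a coupling $(\omega,\omega')$ of $\nu$ and $\mu$ with*
$$E\phi(\|\omega-\omega'\|)\le2\int_0^{1/2}\phi(u(q))\,dq .$$

**Proof.** Let $p\in(0,1)$ and $q:=\min(p,1-p)$. We claim that for closed $A$,
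$$\nu(A)\ge p\quad\Longrightarrow\quad\mu(A^{u(q)})\ge p.\tag{2.7}$$
We may assume $q>q_0$. Write $s:=s_q$, $a':=a_q+2/\sigma$ and $t:=3\min(a',\sqrt{a'})$, so that $s+2\sigma t\le u(q)$. Since $(\log\Phi)'(v)\ge(1+|v|)/3$ for $v\le0$, we have
$$\Phi(v)\ge e^{a'}\Phi(v-t),\qquad v\le0.\tag{2.8}$$
With $p':=\min(p,1/2)$, closeness gives $\mu(A^s)\ge e^{-a_q}p'(1-1/\sigma)\ge e^{-a'}p'$. By (2.8) and (2.6),
$$\mu(A^{s+2\sigma t})\ge\Phi(\Phi^{-1}(p')+t).$$
This proves (2.7) unless $p>\Phi(t)$.

In the remaining case, $v:=\Phi^{-1}(q)<-t$. If (2.7) fails, some compact set $K$ disjoint from $A^{u(q)}$ has $\mu(K)>q$. Then $\nu(K^{s+\sigma t})\le q$, and we reach the contradiction
$$\Phi(v+t)<\mu(K^{\sigma t})\le e^{a_q}q+q/\sigma\le e^{a'}\Phi(v)\le\Phi(v+t).$$

Now take bounded continuous $f,g$ with $g(\omega)-f(\omega')\le\phi(\|\omega-\omega'\|)$. Let $g^*(p):=\sup\{r:\nu(g\ge r)\ge p\}$, and define $f^*$ likewise under $\mu$. Applying (2.7) to $A=\{g\ge g^*(p)\}$ gives $g^*(p)-f^*(p)\le\phi(u(q))$. Integration over $p$ bounds $\int g\,d\nu-\int f\,d\mu$ by the stated integral. Kantorovich duality for lower semicontinuous costs ([21], Theorem 5.10) concludes the proof. □

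## 3. Coupling the free walk and its endpoint

In Sections 3 and 4 the assumptions of Theorem 1.1 are in force. We fix $n\ge2$ and
$$L\ge C_*\log n.$$
The constants $C,c>0$ depend only on the law of $\xi$ and may change from line to line. The constant $C_*$ is chosen large at the end. An event is *negligible* if it has probability at most $e^{-cL}$. Since $C_*$ is large, fixed powers of $n$ and factors $e^{C\sqrt L}$ can be absorbed in such a bound.

**Proposition 3.1.** *For $m\le n$, $S$ and $B$ can be coupled so that $\{\|S-B\|_m>CL\}$ is negligible and $P(|S_m-B_m|>u)\le Ce^{-cu}$ for all $u\ge0$.*

### 3.1. Some preparation

The walk $S$ need not satisfy a local limit theorem, so we make its last steps Gaussian. Put $b:=\lceil KL\rceil$, where the constant $K\ge1$ is fixed below.

For $b\le k\le n$, let $Z$ be a walk of $k$ independent steps. The first $k-b$ are distributed as $\xi$ and the last $b$ are standard normal. With $\psi(\lambda):=\log Ee^{\lambda\xi}$, set
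$$\Lambda_k(\lambda):=\log Ee^{\lambda Z_k}=(k-b)\psi(\lambda)+b\lambda^2/2,$$
and note that $\Lambda_k''(\lambda)=k(1+O(\lambda))$. Let $P_\lambda$ be the law tilted by $e^{\lambda Z_k}$, and $p_{k,\lambda}$ the density of $Z_k-\Lambda_k'(\lambda)$ under $P_\lambda$. Let $\varphi_v$ be the $N(0,v)$ density.

**Lemma 3.2.** *There is $\eta>0$, independent of $K$, such that for $|\lambda|\le\eta$ we have $p_{k,\lambda}\le C/\sqrt k$ and*
$$\Big|\log\frac{p_{k,\lambda}(w)}{\varphi_k(w)}\Big|\le C\Big(\frac1{\sqrt k}+|\lambda|+\frac{|w|}k\Big)\Big(1+\frac{w^2}k\Big),\qquad|w|\le\eta k.$$

**Proof.** Compare the Fourier transforms of $p_{k,\lambda}$ and $\varphi_{\Lambda_k''(\lambda)}$, uniformly for small $\lambda$. On a small fixed interval $|t|\le t_0$ they differ by at most $Ck|t|^3e^{-kt^2/4}$. Outside it both are bounded by $e^{-bt^2/2}$, and $b\ge C_*\log n$. By inversion,
$$\sup_w|p_{k,\lambda}(w)-\varphi_{\Lambda_k''(\lambda)}(w)|\le C/k.$$
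This gives the first claim, and also $p_{k,\lambda}(0)=\varphi_k(0)(1+O(|\lambda|+k^{-1/2}))$.

Next choose $\lambda'$ with $\Lambda_k'(\lambda')=\Lambda_k'(\lambda)+w$, so that $|\lambda'-\lambda|\le2|w|/k$. Changing the tilt gives
$$p_{k,\lambda}(w)=p_{k,\lambda'}(0)\exp\Big(-\int_\lambda^{\lambda'}(r-\lambda)\Lambda_k''(r)\,dr\Big).$$
The integral equals $\frac{w^2}{2k}(1+O(|\lambda|+|w|/k))$. □

We now fix $K:=\max(1,4/\eta^2)$.

**Lemma 3.3.** *Let $2b\le k\le n$, $j:=\lfloor k/2\rfloor$ and $|z|\le\sqrt{kL}$. Conditionally on $Z_k=z$, the vector $(Z_i-iz/k)_{i\le j}$ can be coupled with the first $j$ values of a Brownian bridge of length $k$, at distance at most $CL$ outside a negligible event.*

**Proof.** Choose $\lambda$ with $\Lambda_k'(\lambda)=z$. Then $|\lambda|\le2\sqrt{L/k}\le\eta$. Put $Y_i:=Z_i-i\psi'(\lambda)$ for $i\le j$. Since $\psi'(\lambda)-z/k=O(\lambda^2)=O(L/k)$, it suffices to couple the conditional law $\nu$ of $Y$ with the bridge law $\mu$.

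Under $P_\lambda$ the steps of $Y$ are centered with variance $1+O(\sqrt{L/k})$, and (2.2) and (2.3) hold for them uniformly in $\lambda$. Hence $Y$ can be coupled with a standard Brownian motion $W$ so that
$$\mathcal E:=\{\|Y-W\|_j\le CL,\ |Y_j|\le\sqrt{kL}\}$$
has negligible complement. Here the correction of the variance costs $C\sqrt{L/k}\,\|W\|_j$, and $\{\|W\|_j>\sqrt{kL}\}$ is negligible.

The laws $\nu$ and $\mu$ are those of $Y$ and $W$ under the respective bounded weights
$$D:=p_{k-j,\lambda}(-Y_j)/p_{k,\lambda}(0),\qquad D':=\varphi_{k-j}(W_j)/\varphi_k(0).$$
Let $N(\omega):=\omega_j/\sqrt{j(k-j)/k}$. On $\mathcal E$, Lemma 3.2 gives
$$\Big|\log\frac D{D'}\Big|\le C\sqrt{\frac Lk}\Big(1+\frac{Y_j^2}k\Big)+\frac{C|Y_j^2-W_j^2|}k\le\kappa\big(1+\kappa+|N(W)|\big),\tag{3.1}$$
where $\kappa:=CL/\sqrt k\le C\sqrt L$.

Let $\mu_\pm$ be the probability measures proportional to $e^{\pm\kappa|N|}\mu$. Under $\mu$ we can write $\omega=\omega^\perp+Nv$, where $N$ is standard normal and independent of $\omega^\perp$, and $v$ is deterministic with $\|v\|\le\sqrt k$. Under $\mu_\pm$, $|N|$ is distributed as $G\pm\kappa$ conditioned to be positive, with $G$ standard normal. This law lies stochastically between those of $|G|$ and $|G|\pm\kappa$. Coupling $|N|$ by quantiles therefore couples $\mu_\pm$ with $\mu$ at distance at most $\kappa\sqrt k=CL$.

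Moreover, $\int e^{\kappa|N|}d\mu\le e^{\kappa+\kappa^2}$ and $\int e^{-\kappa|N|}d\mu\ge e^{-\kappa}$. It follows that
$$\int_Ae^{\kappa|N|}d\mu\le e^{\kappa+\kappa^2}\mu(A^{CL}),\qquad\mu(A)\le e^\kappa\int_{A^{CL}}e^{-\kappa|N|}d\mu .$$
Together with (3.1), these bounds show that $\mu$ and $\nu$ are $(CL,a,e^{-cL})$-close with $a=2\kappa+2\kappa^2$. Note that $\sqrt k\min(a,\sqrt a)\le4\kappa\sqrt k\le CL$. Apply Lemma 2.2 with $\sigma=\sqrt k$, $q_0=\sigma e^{-cL}$ and $\phi=\mathbf 1_{(CL,\infty)}$. □

### 3.2. Proof of Proposition 3.1

If $m<2b$, couple the endpoints by (2.4). Both paths are then bounded by $L$ outside a negligible event.

Let $m\ge2b$, and take $Z$ with $m$ steps. Set $k_0:=m$ and $k_{i+1}:=\lceil k_i/2\rceil$, stopping at the first $I$ with $k_I<2b$. Put $t_i:=m-k_i$, $t_{I+1}:=m$ and $z_i:=Z_m-Z_{t_i}$. We sample $Z_m$ first, and then successively the pieces
$$\zeta^i_s:=Z_{t_i+s}-Z_{t_i}-sz_i/k_i,\qquad0\le s\le t_{i+1}-t_i.$$

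Together with $\zeta^i$ we sample the corresponding initial piece $\beta^i$ of a Brownian bridge of length $k_i$. We use Lemma 3.3 if $i<I$ and $|z_i|\le\sqrt{k_iL}$, and the independent coupling otherwise. The conditional law of $\beta^i$ is always the same, so the $\beta^i$ are independent of each other and of $Z_m$. By (2.3) and Lemma 3.3, $\|\zeta^i-\beta^i\|\le CL$ for all $i\le I$ outside a negligible event.

The recursion
$$\beta_0:=0,\qquad\beta_{t_i+s}:=(1-s/k_i)\beta_{t_i}+\beta^i_s$$
defines a Brownian bridge of length $m$, independent of $Z_m$. The process $\bar Z_t:=Z_t-tZ_m/m$ satisfies the same recursion with $\zeta^i$ in place of $\beta^i$. Since $k_{i+1}/k_i\le2/3$, the errors sum geometrically. Thus $\|\bar Z-\beta\|_m\le CL$ outside a negligible event.

By (2.4), applied to the first $m-b$ steps, $Z_m$ can be coupled with $G\sim N(0,m)$ so that $Z_m-G$ has uniformly exponential tails. Sample $G$ given $Z_m$, independently of everything else. Then $B_t:=\beta_t+tG/m$ is a Brownian motion at integer times, and we complete it to continuous time.

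Finally, let $S$ share its first $m-b$ steps with $Z$, and couple the sums of the last $b$ steps by (2.4). Then $S_m-Z_m$ has uniformly exponential tails, and $\{\|S-Z\|_m>CL\}$ is negligible. Both assertions follow by the triangle inequality. □

## 4. Proof of Theorem 1.1

### 4.1. One block

**Lemma 4.1.** *Let $x$ exceed a large constant. Put $\ell:=\min(x,L)$, and let $1\le m\le\min(n,\lceil x^2/\ell\rceil)$. The processes $S^+$ and $R$ started at $x$ can be coupled so that, with $e:=R_m-S^+_m$:*

(a) *$\{\|S^+-R\|_m>CL\}$ is negligible;*

(b) *$P(|e|>u)\le C\exp(-cu)$ for $u\le L$;*

(c) *$|E[e;\,|e|\le L]|\le C/\sqrt\ell$.*

**Proof.** Put $\sigma:=\max(2,\sqrt m)$. Since $m\le2x^2/\ell$, we have $\sigma\le x$. Factors $\sigma$ can be absorbed in $\exp(-c\ell)$, because $m\le n$ if $\ell=L$, and $m\le2\ell$ if $\ell=x$.

Let $h:=E[\chi_1]V$. Since $E\chi_1^2<\infty$, Wald's identity and Lorden's inequality give $z\le h(z)\le z+C$.

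Take the coupling $P$ of Proposition 3.1. Let $D$ and $D'$ be the weights (1.2) at time $m$ for $x+S$ and $x+B$. Both are bounded in $L^2$, so for every event $F$,
$$E[D+D';F]\le CP(F)^{1/2}.\tag{4.1}$$
The event $\mathcal E:=\{\|S\|_m\le x/2,\ \sup_{t\le m}|B_t|\le x/2\}$ satisfies $P(\mathcal E^c)\le C\exp(-c\ell)$. On $\mathcal E$,
$$D=1+S_m/x+O(1/x),\qquad D'=1+B_m/x.\tag{4.2}$$
In particular, on $\mathcal E$ both weights exceed $1/4$ and $|D-D'|\le g/x$, where $g:=C+|S_m-B_m|$.

For $q\le1/2$, choose $M=C\log(1/q)$ such that $E(g-M)^+\le q/2$. On $\mathcal E$ we have
$$D\le(1+4M/x)D'+(g-M)^+/x,$$
and the same with $D$ and $D'$ exchanged. Let $\nu$ and $\mu$ be the laws of $(x+B_k)_{k\le m}$ under $D\cdot P$ and $D'\cdot P$. They are therefore $(0,4M/x,q/\sigma)$-close for $q>\exp(-c\ell)$, and $\mu$ is the Bessel law.

Apply Lemma 2.2, in which now $u(q)\le C\log(1/q)$ for these $q$, with $\phi(d)=\exp(c'\min(d,\ell))$ and $c'$ small. On an extension of the space carrying $D\cdot P$, we obtain a Bessel process $R$ such that $\|x+B-R\|_m>u$ has probability at most $C\exp(-cu)$ for $u\le\ell$. On this space $S^+:=x+S$ is the conditioned walk.

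By (4.1) and Proposition 3.1, this proves (b) for $u\le\ell$, and (a) when $\ell=L$. If $\ell=x<L$, then $m\le2x$. In that case (2.3) and (4.1) show that $\|S^+-x\|_m$ and $\|R-x\|_m$ exceed $u/2$ with probability at most $C\exp(-cu)$ for $u\ge x$. This completes (a) and (b).

By (4.2) and Hölder's inequality, both $E[DS_m]$ and $E[D'B_m]$ equal
$$m/x+O(\sqrt m/x)+O(\sqrt m\exp(-c\ell)).$$
Hence $|Ee|\le C/\sqrt\ell$. Since $Ee^2\le Cm$, (c) follows from (b) and the Cauchy–Schwarz inequality. □

### 4.2. A finite horizon

**Proposition 4.2.** *For every $y\ge0$, the processes $S^+$ and $R$ started at $y$ can be coupled so that $\{\|S^+-R\|_n>CL\}$ is negligible.*

**Proof.** *Construction.* Let $x_*$ be a large constant and $T_0:=0$. While $T_j<n$, put $x_j:=S^+_{T_j}$ and $\ell_j:=\min(x_j,L)$, and set $T_{j+1}:=T_j+m_j$, where
$$m_j:=\min(\lceil x_j^2/\ell_j\rceil,\,n-T_j)\ \text{ if }x_j\ge x_*,\qquad m_j:=1\ \text{ otherwise.}$$
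Given the past, sample the next $m_j$ steps of $S^+$ together with a Bessel process $R^j$ started at $x_j$. Use Lemma 4.1 if $x_j\ge x_*$, and independent processes otherwise. In the second case (a) and (b) still hold, since $V(x+u)/V(x)\le1+V(|u|)$.

The concatenation of the noises that drive the $R^j$ is a Brownian motion. Let $R$ be the Bessel process started at $y$ and driven by it. Put
$$d_j:=R_{T_j}-S^+_{T_j},\qquad e_j:=R^j_{m_j}-S^+_{T_{j+1}}.$$
By (2.5), $d_{j+1}=f_jd_j+e_j$ with $f_j\in[0,1]$. Outside a negligible event, for every $j$ we have $|e_j|\le L$, and $|R-S^+|\le|d_j|+CL$ throughout block $j$. So it suffices to bound $|d_J|$ when $T_J<n$.

*Contraction.* Let $G_j:=\{x_j\ge x_*,\ \sup_{t\le m_j}R^j_t\le2x_j\}$. Suppose that $G_j$ occurs, that $T_{j+1}<n$, and that $|d_j|\ge L$. By (2.5), $f_j\le\exp(-v)$, where $v:=m_j/(2x_j(2x_j+|d_j|))\le1$. Hence
$$(1-f_j)|d_j|\ge\frac{v|d_j|}2\ge\frac{x_jL}{4\ell_j(2x_j+L)}\ge\frac1{12}.\tag{4.3}$$

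*Fluctuations.* Consider
$$\zeta_j^\pm:=\pm e_j\mathbf 1_{\{|e_j|\le L\}}-\tfrac1{12}\mathbf 1_{G_j}-C_1\mathbf 1_{\{x_j<x_*\}}.$$
When $x_j\ge x_*$, the conditional probability of $G_j^c$ is at most $C\exp(-c\ell_j)$. Take $C_1$, $x_*$ and $C_*$ large. By (b) and (c), given the past, $\zeta_j^\pm$ has mean at most $-1/24$ and uniformly exponential tails. Thus $E[\exp(c\zeta_j^\pm)\mid\text{past}]\le1$ for a small $c$. By a union bound, outside a negligible event every sum of consecutive $\zeta^+_j$, or of consecutive $\zeta^-_j$, is at most $L$.

The number $\mathcal N$ of visits of $S^+$ to $[0,x_*)$ has geometric tails, uniformly in $y$. Indeed, $V$ is nondecreasing, so from $[0,x_*)$ the walk exceeds $x_*$ within a fixed number of steps with probability bounded below. By (2.1) it then never returns, with probability at least $1/(1+V(x_*))$. So $\{\mathcal N>L\}$ is negligible.

*Conclusion.* Discard all these negligible events and suppose that $|d_J|>L$. Let $I<J$ be the last index with $|d_I|\le L$; it exists because $d_0=0$. Since all $|e_j|\le L$, we have $|d_{I+1}|\le2L$, and $d_{I+1},\dots,d_J$ have a common sign $\pm$. By (4.3),
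$$|d_J|\le2L+\sum_{I<j<J}\zeta_j^\pm+C_1\mathcal N\le CL.\qquad\square$$

### 4.3. A single coupling

The coupling above depends on $L$ and $n$. We remove these dependences in turn.

For $q\le1/2$, use Proposition 4.2 with $L=C\log(n/q)$. It shows that the laws of $(S^+_k)_{k\le n}$ and $(R_k)_{k\le n}$ are $(C\log(n/q),0,q/\sigma)$-close, with $\sigma=2\sqrt n$. For a small $\theta'$ independent of $n$ and $y$, Lemma 2.2 gives a coupling with
$$E\exp(\theta'\|S^+-R\|_n)\le2\int_0^{1/2}(n/q)^{1/4}dq\le n.\tag{4.4}$$

Now cut time into consecutive intervals of lengths $n_i:=2^{2^i}$, $i\ge0$. On the $i$-th interval, use (4.4) to couple $S^+$ with a Bessel process restarted at the current position of $S^+$. Call the error $\Delta_i$. As before, let $R$ be driven by the concatenated noises.

If $I$ is the least index with $n_I\ge n$, then (2.5) gives $\|S^+-R\|_n\le\sum_{i\le I}\Delta_i$. Since (4.4) is uniform in the starting point,
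$$E\exp(\theta'\|S^+-R\|_n)\le\prod_{i\le I}n_i\le n_I^2\le n^4 .$$
Jensen's inequality proves Theorem 1.1 with $\theta=\theta'/4$. □

The oscillations of $R$ on unit intervals up to time $N$ are at most $C\log N$ with probability at least $1-1/N$. The upper bound in Corollary 1.2 follows.

## 5. Almost sure rates

From now on, constants may depend on all fixed data.

### 5.1. A transfer principle

For $x>0$, the process $1/U(X^+_t)$ is a supermartingale with mean $P(\inf_{s\le t}X_s>-x)/U(x)$. By [2], Proposition VIII.2, and the maximal inequality,
$$E\frac1{U(X_t^+)}\le\frac C{(x\vee t^{1/\alpha})^\gamma},\qquad P\Big(\inf_{s\ge t}X_s^+\le u\Big)\le\frac{Cu^\gamma}{(x\vee t^{1/\alpha})^\gamma},\tag{5.1}$$
with $C$ independent of $x$. Let $0<\kappa<1/\alpha$. Summing over dyadic $t$ shows that $\inf_tX_t^+/(1+t)^\kappa\to\infty$ in probability as $x\to\infty$. It also shows that $X^+_t/t^\kappa\to\infty$ a.s., from any starting point.

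A *block coupling* is a coupling $P$ of $S$ and $X$ made of independent pieces, which give the increments between integer times $0=T_0<T_1<\cdots$. Let $\mathcal G_k$ be generated by the first $k$ pieces. At the times $T_k$, the weights (1.2) are $(\mathcal G_k)$-martingales. They define laws $\widetilde Q_y$ and $Q_x$ on the sequence of pieces. Under $\widetilde Q_y$ the process $y+S$ is the conditioned walk, and under $Q_x$ the process $x+X$ is the conditioned stable process.

If $F$ depends only on the $k$-th piece, then, uniformly in $x\ge1$,
$$Q_x(F)\le P(F)+\frac{C\,E[|X_{T_k}-X_{T_{k-1}}|^\gamma;F]}{(1\vee T_{k-1})^{1-\rho}}\le C\Big(\frac{T_k}{1\vee T_{k-1}}\Big)^{1-\rho}P(F)^{\rho/2}.\tag{5.2}$$
The first inequality uses the subadditivity of $U$ and (5.1). The second is Hölder's inequality, since $\gamma/(1-\rho/2)<\alpha$.

**Proposition 5.1.** *Let $r_n\ge1$ be nondecreasing, with $r_n=O(n^\kappa)$ for some $\kappa<1/\alpha$. Assume that $V/U$ has a finite positive limit at infinity. Assume also that, for some block coupling, $\sup_n|S_n-X_n|/r_n$ is tight under $\{Q_x\}_{x\ge1}$. Then, from any starting points, there is a coupling with $S_n^+-X_n^+=O(r_n)$ a.s.*

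**Proof.** Call the event $\{S_n^+-X_n^+=O(r_n)\}$ a *success*.

First let $x,y\to\infty$ with $y/x\to1$. By (5.1) and the tightness assumption, for each $\varepsilon>0$ the event
$$\mathcal E:=\big\{x+X_n\ge1/\varepsilon\ \text{ and }\ |y+S_n-x-X_n|\le\varepsilon(x+X_n)\ \text{ for all }n\big\}$$
satisfies $Q_x(\mathcal E)\to1$. Take $\varepsilon$ small, $x$ large and $y/x$ close to $1$. Whenever the conditions in $\mathcal E$ hold up to time $T_k$, the first weight in (1.2) at that time is at least $9/10$ times the second. Hence $\widetilde Q_y\ge\frac9{10}Q_x(\cdot\cap\mathcal E)$ on each $\mathcal G_k$, and so on the $\sigma$-field they generate.

Under $\frac9{10}Q_x(\cdot\cap\mathcal E)$, the marginals of $(y+S,x+X)$ are therefore dominated by the two conditioned laws. We complete this measure to a coupling. It succeeds with probability at least $3/4$.

Next fix the starting points. Let $\nu$ and $\mu$ be probability measures absolutely continuous with respect to the laws of $S^+$ and $X^+$. Let $\nu_T$ and $\mu_T$ agree with them up to time $T$ and follow the conditioned transition kernels afterwards. By martingale convergence, $\nu_T\to\nu$ and $\mu_T\to\mu$ in total variation.

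This fact, the Markov property and [6] show that, under both $\nu$ and $\mu$, the position at time $T$ divided by $T^{1/\alpha}$ converges to the same law on $(0,\infty)$. So the two positions can be coupled to be large, with ratio close to $1$, with probability tending to one. Applying the first step after a large time $T$ gives a coupling of $\nu$ and $\mu$ that succeeds with probability at least $1/2$.

Finally, start from the laws of $S^+$ and $X^+$, and keep the successful part of such a coupling. The remaining marginals are absolutely continuous and have equal mass, at most $1/2$. Normalize them and repeat. The sum of the successful parts is the required coupling. □

### 5.2. Proof of Theorem 1.3(ii)

*Sufficiency.* Replacing $H$ by $H(\varepsilon\,\cdot)$, we may assume $EH(|\xi|)<\infty$. Put $b_k:=2^{k+k_0}$ with $k_0$ large, and $T_k:=\lceil H(b_k)\rceil$ for $k\ge1$.

Fix $k$ and write $b=b_k$. Let $\tilde\xi$ be $\xi$ conditioned on $|\xi|\le b$, and let $\eta:=\tilde\xi-E\tilde\xi$. The monotonicity of $H(u)/u^2$ gives
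$$|E\tilde\xi|\le Cb/H(b),\qquad|1-E\eta^2|\le Cb^2/H(b).\tag{5.3}$$
Let $\lambda:=ab^{-1}\log H(b)$ and $G:=C(1+H(|\tilde\xi|))$. The assumptions on $H$ give $\lambda|\eta|\le a\log G$ and $\eta^2\le CG^{2/(2+\delta)}$. For a small $a>0$ independent of $k$, we thus have
$$\lambda E[|\eta|^3e^{\lambda|\eta|}]\le Ca\,EG\le E\eta^2 .$$

Apply (2.2), and use (5.3) together with the bound $P(\|B\|_{T_k}>H(b)/b)\le CT_k^{-4}$. This couples $T_k-T_{k-1}$ steps of law $\tilde\xi$ with $B$ so that the event $F_k$ of an error larger than $Kb$ has $P(F_k)\le CT_k^{-4}$. Here $K$ is a large constant. By (5.2), $Q_x(F_k)\le CT_k^{-1/2}$.

To obtain the $k$-th piece, replace each step independently, with probability $P(|\xi|>b)$, by a sample of $\xi$ conditioned on $|\xi|>b$. The event $F_k'$ that a replacement occurs is independent of $B$. Hence $Q_x(F_k')\le T_kP(|\xi|>b_k)$. These bounds are summable, because $H(b_{k+1})\ge4H(b_k)$ and $EH(|\xi|)<\infty$.

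The errors in any fixed finite set of pieces are tight by (5.2). For $n>T_{k-1}$ and $k\ge2$, we have $\sum_{j\le k}b_j\le4H^{-1}(n)$. Finally, $V(u)\sim u/E\chi_1$ by the renewal theorem. So Proposition 5.1 applies.

*Necessity.* Write $r_n:=H^{-1}(n)$, so that $c\log n\le r_n\le Cn^{1/(2+\delta)}$ for large $n$. Fix $\kappa\in(1/(2+\delta),1/2)$. Almost surely, $R_{n+1}-R_n=O(\sqrt{\log n})$ and $R_n/n^\kappa\to\infty$. So for some $K$, with positive probability, we have $|S^+_{n+1}-S^+_n|\le Kr_n$ and $S_n^+\ge2n^\kappa$ for all large $n$.

By subadditivity, $V(z+u)\ge V(z)/2$ for $u\ge-z/2$. Lévy's conditional Borel–Cantelli lemma therefore gives
$$\sum_nP(Kr_n<|\xi|\le n^\kappa)<\infty .$$
For large $|\xi|$, the number of $n$ with $|\xi|^{1/\kappa}\le n<H(|\xi|/K)$ is at least $H(|\xi|/K)/2$. Hence $EH(|\xi|/K)<\infty$. □

### 5.3. Proof of Theorem 1.3(i)

Let $h:=E[\chi_1]V$, extended by $0$ on $(-\infty,0)$. Then $h(z)\sim z$ and $|h(z+u)-h(z)|\le C(1+|u|)$. By Blackwell's theorem, $h(z+\xi)-h(z)\to\xi$ a.s. as $z\to\infty$. (In the arithmetic case, $\chi_1$ and $\xi$ have the same span.)

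The step of $S^+$ from $z$ has density $h(z+u)/h(z)$ with respect to the law of $\xi$. This density is at least $1$ for $u>0$ and at most $1$ for $u<0$. A maximal coupling at each step therefore gives
$$S_n^+-S^+_{n-1}=\xi_n+\eta_n^++\eta_n^-,$$
where the $\xi_n$ are independent copies of $\xi$. On a mismatch the step equals $\eta_n^+>0$ and $\xi_n=-\eta_n^-<0$. Otherwise $\eta_n^\pm=0$.

Put $A_n:=\sum_{k<n}1/(1+S_k^+)$. For $u>0$,
$$P(\eta_n^\pm\in du\mid\text{past})\le C(A_n-A_{n-1})(1+u)P(|\xi|\in du).\tag{5.4}$$
With $z=S^+_{n-1}\to\infty$, dominated convergence shows that $\eta_n^++\eta_n^-$ has conditional mean
$$E[\xi(h(z+\xi)-h(z))]/h(z)\sim A_n-A_{n-1}.$$

Truncate $\eta_n^\pm$ at $A_n$. By (5.4), both series
$$\sum_nP(\eta_n^\pm>A_n\mid\text{past}),\qquad\sum_nA_n^{-2}E[(\eta_n^\pm)^2;\,\eta_n^\pm\le A_n\mid\text{past}]$$
are bounded by $CE[(1+|\xi|)|\xi|]$. If $A_\infty=\infty$, the truncation changes the conditional means by $o(A_n-A_{n-1})$, and we apply martingale convergence and Kronecker's lemma. If $A_\infty<\infty$, the $\eta_n^\pm$ are summable. In both cases
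$$\sum_{k\le n}(\eta_k^++\eta_k^-)=A_n+o(A_n)+O(1)\quad\text{a.s.}$$

Let $v_n:=\sqrt{n\log\log n}$. By [19] there is a Brownian motion $B$ with $\xi_1+\dots+\xi_n-B_n=o(v_n)$ a.s. Let $R$ be driven by $B$. Then
$$S_n^+=B_n+A_n+\varepsilon_n,\qquad R_n=x+B_n+A_n',$$
where $\varepsilon_n=o(v_n+A_n)$ and $A'_n:=\int_0^nds/R_s$.

Let $w_n=O(\sqrt{\log n})$ be one plus the largest oscillation of $R$ or $B$ on a unit interval up to time $n$. Put $d_k:=S_k^+-R_k$. For $k<n$, the increment of $A-A'$ from $k$ to $k+1$ is at most $2w_n$ in absolute value. Its sign is opposite to that of $d_k$ whenever $|d_k|>w_n$. Considering the last $k<n$ with $d_k\le w_n$, and the last with $d_k\ge-w_n$, we get
$$|d_n|\le|d_0|+3w_n+2\max_{k\le n}|\varepsilon_k|=o(v_n+A_n).$$
Finally, $A_n=R_n-B_n+d_n-\varepsilon_n=O(v_n)+o(A_n)$. Hence $A_n=O(v_n)$ and $d_n=o(v_n)$. □

### 5.4. Proof of Theorem 1.4

We first show that either hypothesis gives, for all integers $m,M\ge1$, a coupling of the free processes with
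$$P\big(\|S-X\|_m>C(mM)^\beta\big)\le CM^{-1/2}.\tag{5.5}$$
We may assume that $N:=mM$ is large. Cut $[N,2N]$ into $M$ intervals of length $m$. In the assumed coupling, with probability at least $4/5$, the two paths of increments are within $r:=CN^\beta$ of each other on every interval.

Let $\nu$ and $\mu$ be the laws of $(S_k)_{k\le m}$ and $(X_k)_{k\le m}$. Suppose that $\varepsilon:=\nu(A)-\mu(A^r)>0$ for a closed set $A$. On the event just described, at least one of the following occurs:

- the fraction of pieces of the walk that lie in $A$ is at most $\nu(A)-\varepsilon/2$;
- the fraction of pieces of the stable path that lie in $A^r$ is at least $\mu(A^r)+\varepsilon/2$.

For the free processes, each of these has probability at most $1/(M\varepsilon^2)$ by Chebyshev's inequality. Using Lemma 2.1 if the assumed coupling is the conditioned one, we conclude that $\varepsilon\le CM^{-1/2}$. Strassen's coupling theorem [20] now gives (5.5).

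Let $r_n:=n^\beta(\log(n+2))^{5\beta/\rho}$ and take $M=\lceil(\log(m+2))^{5/\rho}\rceil$. Use these couplings as the pieces of a block coupling with $T_k=2^k$ for $k\ge1$. The error in piece $k$ exceeds $Cr_{2^k}$ with $P$-probability at most $Ck^{-5/(2\rho)}$. By (5.2), it does so with $Q_x$-probability at most $Ck^{-5/4}$. Both bounds are summable. The first proves the assertion for the free pair. The second gives the tightness required in Proposition 5.1.

It remains to compare $V$ with $U$. Since $X_1$ has a bounded density, (5.5) yields
$$|P(S_m\ge0)-\rho|\le Cr_mm^{-1/\alpha}+C(\log(m+2))^{-5/2}.$$
Let $p_n:=P(S_1,\dots,S_n\ge0)$. The Sparre Andersen identity then gives
$$\sum_{n\ge0}p_ns^n=\exp\Big(\sum_{m\ge1}\frac{s^m}mP(S_m\ge0)\Big)\sim c(1-s)^{-\rho},\qquad s\uparrow1.$$
Since $p_n$ is monotone, the Tauberian theorem gives $p_n\sim c'n^{\rho-1}$. By [6], Lemma 2.1, $p_nV(n^{1/\alpha})$ has a finite positive limit. Hence so does $V/U$, and Proposition 5.1 applies. □

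## Appendix A. Lower bounds

### A.1. The lower bound in Corollary 1.2

If $\xi$ is not Gaussian, the Cramér rate functions of $S$ and $B$ differ at some $a\ne0$ in a neighbourhood of $0$ where both are finite. Label the two processes $Z^1,Z^2$ so that their rate functions satisfy
$$I_1((1+\varepsilon)a)<\kappa<I_2(a)$$
for some $\varepsilon,\kappa>0$. Put $m:=\lfloor\kappa^{-1}\log N\rfloor$ and consider $\lfloor N/m\rfloor$ disjoint intervals of length $m$ in $[N,2N]$.

By Cramér's theorem, with probability tending to one, some increment of $Z^1$ over these intervals, divided by $am$, is at least $1+\varepsilon$. Also with probability tending to one, no increment of $Z^2$ divided by $am$ reaches $1$. By Lemma 2.1, every coupling of the conditioned processes therefore satisfies
$$P\big(\|S^+-R\|_{2N}\ge\varepsilon|a|m/2\big)\ge3/5$$
for large $N$. The lower bound follows from the coupling characterization of the Prokhorov distance [20]. □

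### A.2. The logarithm in Theorem 1.4

Let $\alpha<1$ and $1<\beta<1/\alpha$. We construct a walk for which the free pair admits the error $o(n^\beta)$, while the conditioned pair does not admit $O(n^\beta)$.

Fix $\kappa\in(\beta,\beta/\rho)$ and put $g_k:=2^{k\alpha\beta}k^{-\kappa}$. Obtain $\xi$ from $X_1$ by rounding values in $[2^k,2^{k+1})$, $k\ge1$, down to the grid $2^k+g_k\mathbb Z$. Then
$$E|\xi-X_1|^{1/\beta}\le C\sum_kk^{-\kappa/\beta}<\infty .$$
Rounding each increment of $X$ thus gives $S_n-X_n=o(n^\beta)$ a.s., by the Marcinkiewicz–Zygmund law.

Let $J_k$ be the set of points of $[2^k,2^{k+1})$ at distance at least $g_k/4$ from the support of $\xi$. For large $k$ its length is at least $2^k/3$. Considering paths with exactly one positive jump larger than $1$, we find $K$ such that
$$P\Big(X_1\in J_k,\ \inf_{t\le1}X_t>-K\Big)\ge c2^{-k\alpha}.$$
So when $X_n^+=z\ge K$, the next increment lies in $J_k$ with conditional probability at least $c2^{-k\alpha\rho}z^{-\gamma}$.

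Put $n_k:=2^{k\alpha}k^{-1/\rho}$. Almost surely, for large $k$, the sum of these conditional probabilities over $n_{k-1}<n\le n_k$ is at least $cY_k/k$, where
$$Y_k:=\Big(n_k^{1/\alpha}\Big/\sup_{t\le n_k}X_t^+\Big)^\gamma.$$
By scaling, $P(Y_k\ge c)\ge1/2$ for large $k$. Hence $\sum_kE[Y_k;F]/k=\infty$ for every event $F$ with $P(F)\ge3/4$. It follows that $\sum_kY_k/k=\infty$ with positive probability.

On that event, Lévy's lemma shows that for infinitely many $k$ an increment of $X^+$ before time $n_k+1$ lies in $J_k$. Such an increment differs from every possible step of $S^+$ by at least $g_k/4$. Since $n_k^\beta=o(g_k)$, no coupling has error $O(n^\beta)$ a.s. □
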